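# A short proof of the two-colour Ext Soergel calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cailan Li presented the category of dihedral Bott–Samelson bimodules, with Ext groups as morphisms, by generators and relations. Li also showed that these Ext groups are free and found bases. We give a short proof of these results, for finite and infinite dihedral groups at once. All of Li's new vertices are values of one explicit derivation, obtained from the invariant quadratic form. The proof also shows that the presentation is valid, in any characteristic, whenever the ordinary Soergel calculus is.

## 1. Introduction

### Setting

Let $\Bbbk$ be an integral domain and $2\le m\le\infty$. Fix a balanced symmetric realization $(V,\alpha_s,\alpha_t,\alpha_s^\vee,\alpha_t^\vee)$, satisfying Demazure surjectivity, of the dihedral group $\langle s,t\rangle$ in which $st$ has order $m$. The quantum numbers are
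$$[0]=0,\quad [1]=1,\quad [2]=-\langle\alpha_s^\vee,\alpha_t\rangle,\quad [k+1]=[2][k]-[k-1].$$
As in [Li], we assume that $V^*$ has a basis $\rho_s,\rho_t,z_1,\dots,z_r$ whose dual basis has the form $\alpha_s^\vee,\alpha_t^\vee,\xi_1,\dots,\xi_r$.

Put $R=\operatorname{Sym}V^*$, with $V^*$ in degree 2. For a word $w=c_1\cdots c_n$ in the colours $s,t$, let
$$B_w=R\otimes_{R^{c_1}}R\otimes\cdots\otimes_{R^{c_n}}R\,(n),\qquad 1_w=1\otimes\cdots\otimes1 .$$
Let $\mathscr B$ be the supermonoidal category whose objects are words, with $\mathscr B(v,w)=\operatorname{Ext}^*_{R\otimes R}(B_v,B_w)$. Let $\mathscr E$ be Li's diagrammatic category, recalled in §2. Direct sums and shifts can be added formally to both. We write $HH^*(M)=\operatorname{Ext}^*_{R\otimes R}(R,M)$ and $HH_0(M)=M/[R,M]$.

We assume throughout that Elias's diagrammatic category $\mathscr D$ and its functor $F$ to bimodules are defined; see [El], and [Ab] for general conditions. *Li's hypotheses* add that $\Bbbk$ has characteristic 0, the realization is faithful, the roots are independent, and $[k]$ is invertible for $0<k<m$. Under these hypotheses $F$ is defined and fully faithful [El]. This statement about ordinary Hom spaces is also Li's starting point.

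**Theorem A.** *Li's assignments extend $F$ to a monoidal functor $F^{\rm Ext}:\mathscr E\to\mathscr B$. If $F$ is fully faithful, then $F^{\rm Ext}$ is an equivalence. In particular, it is an equivalence under Li's hypotheses.*

**Theorem B.** *Under Li's hypotheses, every $\operatorname{Ext}^*(B_v,B_w)$ is a free right $R$-module. Let $a$ be an alternating word of length $1\le k\le m$, with Jones–Wenzl idempotent $J_a$ and indecomposable bimodule $I_a=J_aB_a$. Then $HH^*(I_a)$ has the basis*
$$J_a\circ\phi_1^e\circ g\circ\xi .$$
*Here $\phi_1$ is a Hochschild dot on the first strand, $e\in\{0,1\}$, $g$ is either the all-startdots diagram or the Ext vertex $X_a$, and $\xi$ is an exterior monomial in $\xi_1,\dots,\xi_r$. In particular, if $r=0$ then*
$$HH^0(I_a)\cong R(-k),\qquad HH^1(I_a)\cong R(4-k)\oplus R(k),\qquad HH^2(I_a)\cong R(k+4).$$

### Previous results

Under Li's hypotheses both theorems are due to Li [Li], and I know of no other proof of the presentation. The one-colour case is due to Makisumi [Ma]. For Weyl groups, freeness follows from the geometric work of Webster and Williamson [WW]. Lasy studied the associated Markov trace for dihedral groups; see [Ro].

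Li's proof uses triangularity of light leaves, a spectral sequence, lowest-degree estimates and explicit chain lifts. It then reduces diagrams under Jones–Wenzl projectors and applies the double leaves theorem. For finite $m$, a further argument moves Ext vertices past $2m$-valent vertices.

### What is new

Our proof of Theorem A uses none of these tools. It has three steps.

1. The invariant quadratic form gives an explicit natural map $\Omega:HH_0(B_w)\to HH^1(B_w)$. Li's vertices are the classes $\Omega(1_w)$, and their relations become short checks.
2. For $w\neq\varnothing$, one Koszul complex shows that $HH^*(B_w)$ is $HH^0(B_w)\oplus HH_0(B_w)$ tensored with an exterior algebra.
3. Placing polynomials between the legs of an Ext vertex lifts $\Omega$ to a natural map into $\mathscr E$. The expression in step 2 then spans $\mathscr E(\varnothing,w)$.

Li leaves open whether the presentation holds in positive characteristic. Theorem A shows that it can fail only if $F$ already fails to be fully faithful.

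We keep three ideas from [Li]: bending down one strand before computing, freeing an enclosed vertex by polynomial forcing, and changing the colour of a Hochschild dot at the cost of a vertex. No result of [Li] or [Ma] is assumed.

## 2. The presentation

A *layer* is a morphism $\mathrm{id}_u\otimes g\otimes\mathrm{id}_v$ with $g$ a generator. A *diagram* is a composite of layers.

### The category $\mathscr D$

Its generators are polynomial boxes and, in each colour $c$, a startdot $\eta$, enddot $\epsilon$, merge $\mu$ and split $\Delta$. For $m<\infty$ there are also $2m$-valent vertices $\beta$. Under $F$, the maps $\epsilon,\Delta,\beta$ preserve the tensors $1\otimes\cdots\otimes1$, while
$$\eta(1)=\rho_c\otimes1-1\otimes c(\rho_c),\qquad \mu(f\otimes g\otimes h)=f\partial_c(g)\otimes h,$$
where $\partial_c$ is the Demazure operator.

Besides isotopy and the Frobenius relations, we use the following relations of $\mathscr D$ [El]. Polynomials in $R^c$ slide across $c$-strands, $\epsilon\eta=\alpha_c$, and
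$$\eta\epsilon=\rho_c\otimes\mathrm{id}_c-\mathrm{id}_c\otimes c(\rho_c),\tag{1}$$
$$\mu\circ(\mathrm{id}_c\otimes f\otimes\mathrm{id}_c)\circ\Delta=\partial_c(f)\otimes\mathrm{id}_c.\tag{2}$$
A vertex $\beta$ with a dot on one leg is a combination of diagrams without $\beta$. For $m=2$, $\beta$ is an invertible crossing, and graphs of different colours slide across each other.

### The category $\mathscr E$

This is a $\Bbbk$-linear supermonoidal category, so exchanging the heights of two morphisms of odd cohomological degree costs a sign. Adjoin to $\mathscr D$ a *Hochschild dot* $\phi_c:c\to c$ of bidegree $(1,-4)$, and *exterior boxes* $\xi:\varnothing\to\varnothing$ for $\xi\in\Lambda V$, with $V$ in bidegree $(1,-2)$. Put $E_c=\phi_c\eta_c$. The one-colour relations are:

- **(H1)** $\phi_c$ slides from any leg of a merge or split to any other leg.
- **(H2)** $\epsilon_cE_c=\alpha_c^\vee$.
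- **(H3)** $\phi_c^2=0$.
- **(H4)** Exterior boxes give an algebra map $\Lambda V\to\operatorname{End}(\varnothing)$.
- **(H5)** $\mathrm{id}_c\otimes\xi=c(\xi)\otimes\mathrm{id}_c+E_c\circ(\alpha_c\lrcorner\,\xi)\circ\epsilon_c$, where $\lrcorner$ is contraction.

*Rotation* takes a morphism $\varnothing\to cw$ to a morphism $\varnothing\to wc$, by bending the first leg down on the left and then up on the right. Define the *2-vertex*
$$X_{st}=E_s\otimes\eta_t-\eta_s\otimes E_t,$$
and let $X_{ts}$ be its rotation.

For $m>2$, adjoin a *$2k$-vertex* $X_a:\varnothing\to a$ of bidegree $(1,-2k)$ for each alternating word $a$ of length $2k\ge4$. This is Li's red $2k$-extvalent vertex with all legs bent upwards. These generators satisfy:

- **(X1)** Rotation exchanges the two $2k$-vertices.
- **(X2)** A $2k$-vertex with a dot on one leg equals a $(2k-2)$-vertex with one leg split. The two branches replace the neighbours of the dotted leg.
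- **(X3)** Two such generators joined by an edge give zero.
- **(X4)** If $2k\ge m+2$, applying $\beta$ to $m$ consecutive legs of a $2k$-vertex gives the $(2k-2)$-vertex with two legs split that has the same boundary.

Relation (X2) consists of Li's two 4-Ext reductions ($k=2$) and higher Ext reduction ($k\ge3$).

For $m=2$ no vertices are adjoined. Instead we impose:

- **(X5)** Hochschild dots slide through crossings.

All relations are imposed for both colourings of the strands. By (H1) and (X1) the new generators are cyclic, so diagrams may be isotoped, subject to the sign rule.

We record two consequences of (H1):
$$\phi_c\otimes\mathrm{id}_c=\mathrm{id}_c\otimes\phi_c,\tag{3}$$
$$\phi_s\otimes\mathrm{id}_t-\mathrm{id}_s\otimes\phi_t=(\mu\otimes\mu)(\mathrm{id}_s\otimes X_{st}\otimes\mathrm{id}_t).\tag{4}$$
For (3), view $\mathrm{id}_{cc}$ as two strands joined by a broken edge. By (1) it is a difference of two copies of $\Delta\mu$ with boxes, and (H1) applies to each. Equation (4) is immediate from the definition of $X_{st}$. It also holds for $ts$, with the opposite sign.

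## 3. The bimodule side

### 3.1 The quadratic form

Write $x=\rho_s$, $y=\rho_t$ and $P=\Bbbk[z_1,\dots,z_r]$. Then
$$\alpha_s=2x-[2]y+\lambda_s,\qquad \alpha_t=2y-[2]x+\lambda_t$$
for linear forms $\lambda_s,\lambda_t\in P$. Put
$$Q=x^2-[2]xy+y^2+\lambda_sx+\lambda_ty,\qquad C=P[Q].$$
The form $Q$ is invariant, since
$$Q=-x\,s(x)+y^2+\lambda_ty=-y\,t(y)+x^2+\lambda_sx.$$
As $Q$ is monic quadratic in $x$, the ring $R$ is free over $C[y]$ with basis $1,x$. Since $s(x)\ne x$, this and the symmetric statement give
$$R^s=C[y],\qquad R^t=C[x].$$
In particular, $C$ acts centrally on every $B_w$.

On a bimodule, write $f$ for left multiplication by $f$ and $f'$ for right multiplication. Define
$$A_s=x+x'-[2]y+\lambda_s,\qquad A_t=y+y'-[2]x'+\lambda_t.$$
On every $B_w$ we have
$$(x-x')A_s+(y-y')A_t=Q-Q'=0.\tag{5}$$
Since $x\in R^t$ and $y\in R^s$, the formula for $\eta$ gives
$$A_c1_c=\eta_c(1),\qquad A_s1_{st}=\eta_s(1)\otimes1_t,\qquad A_t1_{st}=1_s\otimes\eta_t(1).\tag{6}$$

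### 3.2 Derivations

We use the following standard homological algebra.

Let $T$ be a polynomial ring and $M$ a $T$-bimodule. Then $HH^*(T,M)$ is computed by the Koszul complex $M\otimes\Lambda(\theta_f)$, where $f$ runs over the variables, with differential $\sum(f-f')\theta_f$. Its 1-cocycles are the derivations $D:T\to M$, via $D\leftrightarrow\sum D(f)\theta_f$. Composition with $\partial/\partial f\in HH^1(T,T)$ is, up to sign, multiplication by $\theta_f$.

Thus a $P$-linear derivation $D:R\to B_w$ is given by any pair $Dx,Dy$ satisfying $(y-y')Dx=(x-x')Dy$. The Leibniz rule gives
$$DQ=A_sDx+A_tDy.\tag{7}$$

Induction from $R^c$-bimodules to $R$-bimodules is exact and left adjoint to restriction. It sends $R^c$ to $B_c$, up to shift. Restricting and precomposing with $1\mapsto1_c$ therefore gives an isomorphism
$$\operatorname{Ext}^*(B_c,M)\cong HH^*(R^c,M),\qquad h\mapsto\bar h.$$
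For a derivation $D:R\to M$ and $f\in R^c$, we have
$$\overline{\mathrm{id}_c\otimes D}\,(f)=1_c\otimes D(f),\qquad \overline{D\otimes\mathrm{id}_c}\,(f)=D(f)\otimes1_c.\tag{8}$$
Indeed, $n\mapsto1_c\otimes n$ and $n\mapsto n\otimes1_c$ are natural transformations between exact functors to $R^c$-bimodules, so they commute with Ext classes.

We now define the images of the generators.

- A vector $\xi\in V$ goes to the derivation $R\to R$ in the direction $\xi$.
- The dot $\phi_c$ goes to the class induced from $\partial/\partial Q\in HH^1(R^c,R^c)$. Thus $\bar\phi_c$ sends $Q$ to $1_c$ and kills the other variables of $R^c$.
- For $b\in B_w$, let $\Omega(b):R\to B_w$ be the $P$-linear derivation
$$x\mapsto A_tb,\qquad y\mapsto-A_sb.$$
It exists by (5), and it kills $Q$ by (7). The vertex $X_a$ goes to $\Omega(1_a)$.

The map $\Omega$ is natural: $g\circ\Omega(b)=\Omega(gb)$ for every bimodule map $g$. The left and right actions of $R$ on $HH^1$ agree, so $\Omega$ factors through $HH_0(B_w)$.

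### 3.3 The relations

**Proposition 1.** *These assignments define a monoidal functor $F^{\rm Ext}:\mathscr E\to\mathscr B$, and $F^{\rm Ext}(X_{st})=\Omega(1_{st})$.*

*Proof.* **One colour.** Relations (H3) and (H4) hold by the Koszul description. For the others take $c=s$; the case $c=t$ is the same.

Let $e_s:R\to B_s$ be the $P$-linear derivation with $x\mapsto1_s$ and $y\mapsto0$. By (6) and (7), $e_s(Q)=\eta(1)$. Evaluating (8) on the variables of $R^s$ gives
$$\phi_s=\mu(e_s\otimes\mathrm{id})=\mu(\mathrm{id}\otimes e_s).\tag{9}$$
Associativity and the Frobenius relation now give (H1). The unit relation gives $E_s=e_s$. Hence $\epsilon E_s=\partial/\partial x=\alpha_s^\vee$, which is (H2).

For $\xi\in V$, formula (8) identifies $\mathrm{id}_s\otimes\xi-s(\xi)\otimes\mathrm{id}_s$ with the derivation
$$f\mapsto1\otimes\xi(f)-s(\xi(f))\otimes1=\partial_s(\xi(f))\,\eta(1).$$
It kills $P$ and $y$. Since $\partial Q/\partial x=\alpha_s$, it sends $Q$ to $\alpha_s(\xi)\eta(1)$. So it equals $\alpha_s(\xi)e_s$ on $R^s$, which proves (H5) for $\xi\in V$.

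By (3) and (H3), $E_s\otimes E_s=0$, so $E_s\circ\alpha_s^\vee=0$. Also $s$ acts trivially on $\Lambda V$ modulo $\alpha_s^\vee$. Multiplying instances of (H5) for vectors therefore gives (H5) for all of $\Lambda V$, by the Leibniz rule for contraction.

**Rotation.** For $n\in B_w$, consider $1\otimes n\in B_{cw}=R\otimes_{R^c}B_w$. By (8), bending down the first leg of $\Omega(1\otimes n)$ amounts to restricting to $R^c$ and applying $\partial_c$ to the leftmost tensor factor. The formulas for $A_s$ and $A_t$ show that the result is the $C$-linear derivation
$$y\mapsto-n\quad\text{if }c=s,\qquad\qquad x\mapsto n\quad\text{if }c=t.\tag{10}$$
Bending down the last leg of $\Omega(n\otimes1)$ applies $\partial_c$ to the rightmost factor, and gives the same derivation. So rotation takes $\Omega(1_{cw})$ to $\Omega(1_{wc})$ for every word $w$. This proves (X1).

**Dots and braid vertices.** By (6), the derivations $\Omega(1_{st})$ and $e_s\otimes\eta_t-\eta_s\otimes e_t$ agree on $x$ and $y$. So $X_{st}$ goes to $\Omega(1_{st})$.

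Each side of (X2) and (X4) is now obtained from some $\Omega(1_a)$ by rotations and the maps $\epsilon,\Delta,\beta$. These maps preserve $1\otimes\cdots\otimes1$. By naturality both sides equal $\Omega(1_w)$, where $w$ is the boundary word.

**Annihilation.** The derivation $\Omega(b)$ is $C$-linear, so $C$ acts centrally on the extension it defines. This remains true after tensoring with Bott–Samelson bimodules. Hence the diagram in (X3), with one leg bent down, comes from $\operatorname{Ext}^2_S(B_c,B_w)$, where $S=R\otimes_CR$.

This group is zero. Indeed $B_s=S/(y-y')$, and $y-y'$ is a non-zero-divisor because $S$ is free over $C[y,y']$. The same argument applies to $B_t$.

**The case $m=2$.** By (9), and since merges slide through crossings, (X5) reduces to $\beta(e_s\otimes\mathrm{id}_t)=\mathrm{id}_t\otimes e_s$ and its colour swap. Under (8), both sides kill $P$, send $x$ to $1_{ts}$, and send $Q$ to $1_t\otimes\eta_s(1)$. The colour swap is checked in the same way. ∎

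This is Li's functor. Li's Hochschild dot is the cocycle that sends $\rho_s\,s(\rho_s)$ to $-1_s$ and kills the linear invariants, which is $\bar\phi_s$. Li's vertex with one $t$-leg down is defined as the class of its degree with $\rho_s\mapsto1\otimes\cdots\otimes1$, which is (10).

### 3.4 The Ext groups

Let $L$ be the free $\Bbbk$-module on the symbols $\phi^e\xi$, where $e\in\{0,1\}$ and $\xi$ is an exterior monomial in $\xi_1,\dots,\xi_r$. Write $\phi_i$ for a Hochschild dot on the $i$-th strand. For $w\ne\varnothing$ and $h:\varnothing\to w$, in either $\mathscr B$ or $\mathscr E$, put
$$h\cdot\phi^e\xi=\phi_1^e\circ h\circ\xi.$$

**Proposition 2.** *For $w\neq\varnothing$, the map*
$$\big(HH^0(B_w)\oplus HH_0(B_w)\big)\otimes L\to HH^*(B_w),\qquad (g,b)\otimes\ell\mapsto(g+\Omega(b))\cdot\ell$$
*is an isomorphism of right $R$-modules.*

*Proof.* Say $w=sv$, and put $N=B_v$. Bending down the first strand identifies $HH^*(B_w)$ with $HH^*(R^s,N)$. Of the variables $y,Q,z_1,\dots,z_r$ of $R^s$, all but $y$ act centrally on $N$. The Koszul differential is therefore $(y-y')\theta_y$, and
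$$HH^*(R^s,N)=\big(\ker(y-y')\oplus\operatorname{coker}(y-y')\,\theta_y\big)\otimes\Lambda(\theta_Q,\theta_{z_1},\dots,\theta_{z_r}).\tag{11}$$

The kernel is $HH^0(B_w)$. The cokernel is $N/[R^s,N]$, which is isomorphic to $HH_0(B_w)$ via $n\mapsto1\otimes n$. By (10), $\Omega(1\otimes n)$ corresponds to $-n\theta_y$.

Up to sign, $\phi_1$ acts as multiplication by $\theta_Q$. By (8), the box $\xi_i$ acts as multiplication by $\theta_{z_i}+\xi_i(Q)'\,\theta_Q$. This is a unitriangular change of the exterior generators in (11), so the map is bijective. ∎

## 4. The diagrammatic side

### 4.1 Vertices with arbitrary boundary

**Lemma 3.** *The vertices extend to a family of morphisms $X_w:\varnothing\to w$ in $\mathscr E$, one for each word $w$, such that:*

(a) *rotation takes $X_{cw}$ to $X_{wc}$;*

(b) *$gX_w=X_{w'}$ for each layer $g:w\to w'$ whose generator is $\epsilon$, $\Delta$ or $\beta$;*

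(c) *$X_u\otimes X_v=0$;*

(d) *$F^{\rm Ext}(X_w)=\Omega(1_w)$.*

*Proof.* **Suppose $m>2$.** Place the letters of $w$ on a circle. Cut the circle into $2k\ge2$ arcs of alternating colours, so that each letter lies in an arc of its own colour. Arcs may be empty. Put a $2k$-vertex in the centre, and join each leg to the letters in its arc by a tree, or end it with a dot if the arc is empty. Call the result $X_w$.

By (X2), inserting an empty arc of the opposite colour into an arc does not change the result. This move adds two cut points in one gap between letters. The parity of the number of cut points in each gap is fixed by $w$, so any two cuttings have a common refinement. Thus $X_w$ is well defined.

Part (a), and part (b) for $\epsilon$ and $\Delta$, follow from the construction. In particular, $X_w$ is obtained by adding enddots to $X_a$, for any alternating word $a$ of even length containing $w$ as a subsequence. This gives (d). For $\beta$, choose a long $a$ in which the $m$ letters concerned stay consecutive. Then (b) follows from (X4).

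For (c), it suffices to consider $X_a\otimes X_{a'}$, where $a,a'$ are long alternating words and the last leg of $a$ and the first leg of $a'$ have the same colour and carry dots. The two dots form a broken edge. By (1), this is a difference of two diagrams in which the edge is unbroken and has a box beside it. Both vanish by (X3).

**Suppose $m=2$.** Superpose an $s$-tree joining all the letters $s$ and a $t$-tree joining all the letters $t$. If a colour is absent, use an edge with two dots for its tree. Let $X_w$ be this diagram with a Hochschild dot on the $s$-tree, minus the same diagram with a Hochschild dot on the $t$-tree.

By (X5), the two decorated trees slide across each other. So $X_w$ is well defined and satisfies (a) and (b). Every $X_w$ is obtained from $X_{st}$ by splits, crossings and enddots. This gives (d), and reduces (c) to the vanishing of
$$X_{st}\otimes X_{st}=(\phi_1-\phi_2)(\phi_3-\phi_4)(\eta\otimes\eta\otimes\eta\otimes\eta).$$
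Conjugating by the middle crossing and using (3) gives $\phi_3=\phi_1$ and $\phi_4=\phi_2$. Finally, $(\phi_1-\phi_2)^2=0$ by (H3) and the sign rule. ∎

### 4.2 Lifting $\Omega$

For $b=f_0\otimes\cdots\otimes f_n\in B_w$, let $X(b)$ be $X_w$ with the boxes $f_0,\dots,f_n$ placed in the successive regions along the top boundary. Invariant polynomials slide across strands, so this defines a linear map
$$X:B_w\to\mathscr E(\varnothing,w).$$
The leftmost and rightmost regions coincide, so $X$ factors through $HH_0(B_w)$. Lemma 3(d) gives $F^{\rm Ext}X=\Omega$.

**Lemma 4.** *For all $g\in\mathscr D(w,w')$ and $b\in B_w$, we have $g\circ X(b)=X(F(g)b)$.*

*Proof.* It suffices to treat layers. The claim is clear for polynomial boxes. For $\epsilon$ and $\Delta$, slide the boxes to the top and apply Lemma 3(b).

For $\eta$, write $b=\epsilon(\tilde b)$, with the enddot in the position where $\eta$ is inserted. Then $\eta X(b)=\eta\epsilon X(\tilde b)$. By (1), $\eta\epsilon$ is a combination of boxes, so this equals $X(\eta\epsilon\tilde b)=X(\eta b)$.

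The source of $\mu$ is spanned by the images of the maps $h=(\mathrm{id}\otimes f\otimes\mathrm{id})\Delta$. The claim holds for $h$, and it holds for $\mu h$ by (2). So it holds for $\mu$.

Finally consider $\beta$. In $B_c$ we have $f\otimes1=1\otimes c(f)+\eta(\partial_cf)$. Hence $B_w$ is spanned by two kinds of elements:

- tensors with $1$ in all $m-1$ slots between the strands entering $\beta$;
- images of a startdot on one of these strands.

For the first kind, the boxes slide past $\beta$ and Lemma 3(b) applies. For the second, $\beta$ composed with the startdot is a combination of diagrams without $\beta$, and these have already been treated. ∎

### 4.3 Spanning

From now on, every $X_u$ may occur as a single vertex in a diagram. We call these *Ext vertices*.

**Lemma 5.** *A diagram with at least two Ext vertices is zero. A diagram $\varnothing\to w$ made of one Ext vertex and generators of $\mathscr D$ lies in $X(B_w)$.*

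*Proof.* Split the first leg of $X_{cu}$ and rotate the left branch to the right. By Lemma 3 the result is $X_{cuc}$. As a picture, it is a $c$-coloured cup enclosing the vertex and joined to it by one edge.

Breaking that edge leaves $X_u$ inside the cup, by Lemma 3(b). The regions beside the edge reach the top boundary, so (1) gives
$$(\mathrm{id}_c\otimes X_u\otimes\mathrm{id}_c)\circ\mathrm{cup}_c=p\circ X_{cuc},$$
where $p$ is a difference of two polynomial boxes. Bending down the last leg gives
$$\mathrm{id}_c\otimes X_u=g\circ(X_{cuc}\otimes\mathrm{id}_c)\qquad\text{for some } g\text{ in }\mathscr D.$$

Repeating this moves an Ext vertex to the far left of its layer. The interchange law then moves it to the bottom of the diagram. No other odd generator is created or removed.

If there are two Ext vertices, do this to each. The diagram then factors through some $X_u\otimes X_v\otimes\mathrm{id}$, which is zero by Lemma 3(c). In the second case of the lemma, the diagram becomes $g\circ X_u$ with $g$ in $\mathscr D$, and Lemma 4 applies. ∎

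**Proposition 6.** *For $w\ne\varnothing$, the following map is surjective:*
$$\Theta_w:\big(\mathscr D(\varnothing,w)\oplus HH_0(B_w)\big)\otimes L\to\mathscr E(\varnothing,w),\qquad(g,b)\otimes\ell\mapsto(g+X(b))\cdot\ell .$$

*Proof.* We use descending induction on the number $j$ of Ext vertices in a diagram. For $j\ge2$ the diagram is zero. So let $j\le1$, and work modulo diagrams with more than $j$ Ext vertices.

Use (H5) to move all exterior boxes to the far left, at the cost of extra Hochschild dots. Move them to the bottom and expand them in the basis $\alpha_s^\vee,\alpha_t^\vee,\xi_1,\dots,\xi_r$. Eliminate the coroots by (H2). We are left with diagrams $h\circ\xi$, where $\xi$ is a monomial in the $\xi_i$, and $h$ has $j$ Ext vertices and no exterior boxes.

Write $w=cv$. The unit relation gives
$$h=(\mu\otimes\mathrm{id}_v)\circ(\mathrm{id}_c\otimes h)\circ\eta_c.$$
In this picture an extra strand runs along the whole left side of $h$. By (3) and (4), each Hochschild dot of $h$ jumps horizontally to that strand, modulo diagrams with one more Ext vertex. By (H1) it then slides to the first top endpoint.

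Thus $h\equiv\pm\phi_1^eh_0$, where $h_0$ is $h$ with its $e$ Hochschild dots erased. By (H3) we may assume $e\le1$. If $j=0$, then $h_0$ comes from $\mathscr D$. If $j=1$, then $h_0\in X(B_w)$ by Lemma 5. ∎

## 5. Proof of Theorem A

The functor exists by Proposition 1 and is the identity on objects. Assume that $F$ is fully faithful. By bending strands, it suffices to show that
$$F^{\rm Ext}:\mathscr E(\varnothing,w)\to HH^*(B_w)$$
is bijective for every word $w$.

Let $w\ne\varnothing$. The map $\Theta_w$ is surjective by Proposition 6, and $F^{\rm Ext}\Theta_w$ is bijective by Proposition 2. Hence $F^{\rm Ext}$ is bijective.

Let $w=\varnothing$. Since $HH^*(R)=R\otimes\Lambda V$, we need only show that boxes span $\mathscr E(\varnothing,\varnothing)$. Take a closed diagram containing a strand, and cut it as $h_2h_1$ through a nonempty word $cv$. Then
$$h_2h_1=\epsilon_c\circ(\mathrm{id}_c\otimes h_2)(\Delta\otimes\mathrm{id}_v)h_1\in\epsilon_c\circ\mathscr E(\varnothing,c).$$
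Say $c=s$. We have $\mathscr D(\varnothing,s)\cong\operatorname{Hom}(R,B_s)=\eta_sR$ and $X(B_s)=X_sR$. Dotting the second leg of $X_{st}$ gives $X_s=E_s\alpha_t-\eta_s\alpha_t^\vee$. By Proposition 6, $\mathscr E(\varnothing,s)$ is therefore spanned by $\eta_s$ and $E_s$ times boxes. Composing with $\epsilon_s$ leaves only boxes. ∎

## 6. Proof of Theorem B

Assume Li's hypotheses. Let $a=c_1\cdots c_k$ be alternating, with $1\le k\le m$. For $1<i<k$, let $p_i$ be the *pitchfork* $(\mathrm{id}\otimes\eta\otimes\mathrm{id})\Delta$ ending on strands $i-1,i,i+1$ of $a$. Let $p_i^*$ be its upside-down version.

We use the following facts about $\mathscr D$ from [El, §§4–6].

- The idempotent $J_a$ is the identity plus a combination of nonempty products of the $p_ip_i^*$. It satisfies $J_ap_i=0$.
- Every $B_w$ is a direct sum of shifts of $R$ and of the bimodules $I_a=J_aB_a$.
- $HH^0(I_a)$ is free on $J_a(\eta\otimes\cdots\otimes\eta)$.

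Since $p_i^*(1_a)=0$, we have $J_a1_a=1_a$.

The cyclicity in the next lemma is due to Soergel for reflection faithful representations over fields [So]. We give a direct proof.

**Lemma 7.** *The bimodule $I_a$ is generated by $1_a$, and $HH_0(I_a)$ is free on $1_a$.*

*Proof.* Put $N=R1_aR+\sum_i\operatorname{im}p_i$. We show that $N=B_a$ by induction on $k$. The case $k=1$ is clear, so let $k\ge2$.

For $1\le i\le k$, let $u_i\in B_a$ be the tensor with $\rho_d$ beside the $i$-th strand and $1$ elsewhere, where $d$ is the colour other than $c_i$. The side does not matter, since $\rho_d\in R^{c_i}$. By the induction hypothesis and $R=R^{c_k}\oplus\rho_{c_k}R^{c_k}$, the bimodule $B_a/N$ is generated by $u_{k-1}$.

Clearly $u_1,u_k\in N$. By (6), for $1<i<k$,
$$p_i(1\otimes\cdots\otimes1)=u_{i-1}-[2]u_i+u_{i+1}+\lambda_{c_i}1_a.$$
Modulo $N$, it follows that $u_i\equiv[i-1]u_2$ for all $i$. Taking $i=k$ gives $[k-1]u_2\equiv0$. Since $[k-1]$ is invertible, all the $u_i$ lie in $N$. So $N=B_a$.

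Applying $J_a$ gives $I_a=R1_aR$, so $1_a$ generates $HH_0(I_a)$. The all-enddots map sends $1_a$ to $1\in R$, so this generator is free. ∎

By (H1), each $p_ip_i^*$ commutes with $\phi_1$, and hence so does $J_a$. As $\Omega$ is natural, the isomorphism of Proposition 2 commutes with $J_a$. It restricts to
$$\big(HH^0(I_a)\oplus HH_0(I_a)\big)\otimes L\cong HH^*(I_a).$$
The two summands on the left are free on $J_a(\eta\otimes\cdots\otimes\eta)$ and $1_a$. This gives the stated basis. For $r=0$ its bidegrees are $(0,k)$, $(1,k-4)$, $(1,-k)$ and $(2,-k-4)$.

Finally, bending strands identifies $\operatorname{Ext}^*(B_v,B_w)$ with $HH^*$ of a Bott–Samelson bimodule. This is a direct sum of shifts of $HH^*(R)$ and of the $HH^*(I_a)$, so it is free. ∎

Li's formula in terms of a kernel also follows. Let $K$ be the kernel of $y-y'$ on $B_v$. The cokernel is $HH_0(B_{sv})$, which is free by Lemma 7. Its right $R$-dual is $K$, because $B_v$ is self-dual. The cokernel is therefore the dual $K^\vee$, and for $r=0$ equation (11) reads
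$$\operatorname{Ext}^0(B_s,B_v)\cong K(-1),\quad \operatorname{Ext}^1(B_s,B_v)\cong K(3)\oplus K^\vee(1),\quad \operatorname{Ext}^2(B_s,B_v)\cong K^\vee(5).$$
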